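# Beyond the Kesten–Stigum bound with multiple mutations: the critical case and the large-degree phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Jammalamadaka and Ning showed that the Kesten–Stigum bound is not tight for a broadcast model with two categories of $q\ge4$ states. For the critical case $q=3$ we give an explicit condition for non-tightness, valid at every degree. For $q\ge4$ we obtain a gap that is uniform in the degree and in the eigenvalue $\lambda_2$. At large degree we determine the phase diagram for all $q$. Both behaviours occur when $q=3$, while the bound is exact for $q=2$ and, more generally, for every symmetric four-state matrix. We also prove a non-tightness criterion for general reversible channels.

## 1. Introduction

Let $M$ be a stochastic matrix on a finite set $S$, reversible with respect to a positive probability vector $\pi$. On the $d$-ary tree, $d\ge2$, draw the root state from $\pi$ and apply $M$ independently along the edges. *Reconstruction* holds if, for two root states, the total variation distance between the conditional laws of level $n$ does not tend to zero.

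Let $\lambda$ be the largest modulus of an eigenvalue of $M$ on mean-zero functions. Reconstruction holds when $d\lambda^2>1$ [KS, MP]. This is the Kesten–Stigum (KS) bound.

In the *two-category model*, $S$ consists of two categories of $q$ states and $\pi$ is uniform. The entry $M_{ij}$ is $p_0$ if $i=j$, is $p_1$ for distinct states in one category, and is $p_2$ otherwise. Put
$$\lambda_1=p_0-p_1,\qquad \lambda_2=p_0+(q-1)p_1-qp_2,\qquad a=d\lambda_1^2,\qquad b=d\lambda_2^2 .$$
Then $d\lambda^2=\max(a,b)$. The case $q=2$ is Kimura's two-parameter model.

### Previous results

- Liu, Jammalamadaka and Ning [LJN] proved that KS is not tight when $q\ge4$ and $0<|\lambda_2|\le|\lambda_1|$. The decisive quadratic coefficient in their recursion vanishes at $q=3$. The case $q=2$ is stated as open in [LN].
- For Potts channels, Sly [S] proved non-tightness with at least five states, and tightness with three states at large degree.
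- Mossel, Sly and Sohn [MSS] proved tightness for the four-state Potts channel at large degree, and non-tightness for its antiferromagnetic version at small degree.
- Two 2026 preprints [O1, O2] prove tightness at every degree for the three-state and the ferromagnetic four-state Potts channels.

The Potts results extend to channels obtained by adding independent noise without changing $\lambda$, such as Kimura's model with $\lambda_2\ge|\lambda_1|$. This does not cover $|\lambda_2|<|\lambda_1|$.

### New results

For $a,b\le1$ define
$$\Gamma=\frac{b}{1-b}-\frac{6\lambda_1}{1-\lambda_1}-\frac{\lambda_2}{1-\lambda_2}-\frac{d-5}{d-1},$$
with $\Gamma=+\infty$ if $b=1$.

**Theorem 1 (every degree).** *For each $q\ge3$ there is $\delta_q>0$ such that, for every $d\ge2$, a two-category channel with $a,b\le1$ has reconstruction in each of these cases:*

1. *$q\ge4$ and $a\ge1-\delta_q$;*
2. *$q=3$, $\Gamma>0$ and $a\ge1-\delta_3\min(\Gamma,1)^3$.*

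For example, if $b\ge14/15$, then
$$\Gamma\ge14-\frac{d+7\sqrt d+2}{d-1}\ge10-7\sqrt2>0.1 .$$
So $q=3$ beats the KS bound on every $d$-ary tree. As $d\to\infty$, the condition $\Gamma>0$ becomes $b>1/2$. The next theorem shows that $3$ cannot be lowered to $2$.

**Theorem 2 (four states).** *There is $d_0$ such that, for $d\ge d_0$ and every symmetric stochastic $4\times4$ matrix, reconstruction holds if and only if $d\lambda^2>1$.*

This includes Kimura's two- and three-parameter models. For $d\ge d_0$ it contradicts the main theorem of the preprint [LN], which asserts non-tightness at every degree for certain symmetric four-state matrices.

**Theorem 3 (phase diagram).** *For each $q\ge3$ there are constants $a_q,b_q$, defined in Section 5, with*
$$0<a_q<1,\qquad 0<b_3\le\tfrac12,\qquad b_q=0\quad(q\ge4),$$
*and with the following property. For every $\eta>0$ there are $d_0$ and $\delta>0$ such that, for $d\ge d_0$ and $a,b\le1$:*

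1. *reconstruction fails if $a\le a_q-\eta$ or $b\le b_q-\eta$;*
2. *reconstruction holds if $a\ge1-\delta$ and $b\ge b_q+\eta$, or if $b\ge1-\delta$ and $a\ge a_q+\eta$.*

Thus, for a fixed ratio $\lambda_2^2/\lambda_1^2$ and large $d$, KS is not tight if the ratio lies in $(b_q,1/a_q)$. It is the exact threshold if the ratio lies outside $[b_q,1/a_q]$. In particular, some condition on $\lambda_2$ is necessary in Theorem 1(2).

**Theorem 4 (general channels).** *Let $M_0$ be $\pi$-reversible. Suppose that, on mean-zero functions, it has an eigenvalue $\lambda_0$ with $d\lambda_0^2=1$ and eigenspace $V$, and that all other eigenvalues have smaller modulus. Suppose some kernel $K(i,j)=\sum_l v_l(i)v_l(j)$, with $v_l\in V$, satisfies*
$$\sum_{i,j}\pi_i\pi_jK(i,j)^3>2\sum_{i,j,k}\pi_i\pi_j\pi_kK(i,j)K(j,k)K(k,i).$$
*Then every $\pi$-reversible channel close enough to $M_0$ has reconstruction. In particular, KS is not tight at $M_0$.*

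Take $k$ categories of $q$ states with the within-category eigenvalue dominant, and let $K$ be the kernel of the projection onto $V$. The condition becomes $k(q-2)>2$. This gives Sly's $q\ge5$ for $k=1$, the condition $q\ge4$ of [LJN] for $k=2$, and $q\ge3$ for all $k\ge3$.

We do not obtain closed forms for $a_q$ and $b_3$, explicit values of $d_0$, or converses at small degree.

**Methods and credit.** The distributional recursion is standard [MM]. Moment expansions and the Gaussian limit follow the strategy of [BCMR, S, MSS]. Non-rigorous expansions for general channels appear in [RSZ]. Symmetrized entropy was used for non-reconstruction in [FK].

We add two ingredients. Erasing information holds the recursion at a fixed small scale, which removes the need for concentration estimates. A differential inequality then controls the Gaussian limit globally, without computer assistance.

## 2. Messages and their moments

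Write $\langle f\rangle=\sum_i\pi_if(i)$. Let $\mathcal H$ be the space of mean-zero functions, with norm $|f|^2=\langle f^2\rangle$. Tensors and operators carry the Hilbert–Schmidt norm $\|\cdot\|$. By the KS theorem we may assume $d\lambda^2\le1$ throughout, so that
$$|Mf|\le d^{-1/2}|f|\qquad(f\in\mathcal H).$$
Put $c=(d-1)/d$. Except in Section 3, **constants do not depend on $d$ or $M$**.

An observation $Y$ of a state $\sigma\sim\pi$ has *message* $f(i)=\mathbb P(\sigma=i\mid Y)/\pi_i-1$. A *law* will mean a probability measure $\mu$ with mean zero on the compact set $\{f\in\mathcal H:f\ge-1\}$. Every law arises from an observation: given $\sigma=i$, sample from $(1+f(i))\mu(df)$. Set
$$m_k(\mu)=\mathbb E|f|^k,\qquad S_k(\mu)=\mathbb Ef^{\otimes k}.$$
Let $Q(\mu)$ be the covariance operator and $\kappa(\mu)$ the fourth cumulant tensor.

An edge replaces $f$ by $Mf$, whose law we denote by $M\mu$. Combining two conditionally independent observations gives the law $\mu\star\nu$ defined by Bayes' rule:
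$$\int\phi\,d(\mu\star\nu)=\mathbb E\Big[(1+u)\,\phi\Big(\frac{f+g+v}{1+u}\Big)\Big],\qquad u=\langle fg\rangle,\quad v=fg-u. \tag{1}$$
Here $f\sim\mu$ and $g\sim\nu$ are independent, and the integrand is zero when $u=-1$. Put
$$\mu_j=(M\mu)^{\star j}\quad(0\le j\le d),\qquad T\mu=\mu_d,\qquad Q_j=Q(\mu_j),\qquad \bar Q=dMQ(\mu)M .$$
The map $T$ is weakly continuous.

**Lemma 5.** *(a) If reconstruction holds, then $T$ has a fixed point other than $\delta_0$ that is invariant under all symmetries of $(M,\pi)$.*

*(b) Suppose each law $\mu^{(n+1)}$ in a sequence is a mixture of $T\mu^{(n)}$ and $\delta_0$, and $\inf_n m_2(\mu^{(n)})>0$. Then reconstruction holds.*

*Proof.* Let $f_n$ be the root message given level $n$. The total variation distance for root states $i,j$ is $\frac12\mathbb E|f_n(i)-f_n(j)|$. So reconstruction means $\mathbb E|f_n|^2\not\to0$. By the Markov property, $f_n$ is a bounded backward martingale. The law of its limit proves (a).

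For (b), observe each leaf at level $n$ through an experiment with law $\mu^{(0)}$. Compute messages towards the root, erasing them independently with the prescribed mixture probabilities. The output is a randomized function of level $n$ with message law $\mu^{(n)}$. Jensen's inequality gives $\mathbb E|f_n|^2\ge m_2(\mu^{(n)})$. ∎

Let $\phi$ be a homogeneous polynomial of degree $k$, $2\le k\le6$, with bounded coefficients. The integrand in (1) equals
$$\phi(f+g+v)\Big(1-(k-1)u+\tbinom k2u^2\Big)+O\big((|f|+|g|)^k|f|^3|g|^3\big). \tag{2}$$
For $|u|\le1/2$ this is Taylor's formula. For $|u|>1/2$, both $|f|$ and $|g|$ are bounded below and all terms are bounded.

The polynomial in (2) is $\phi(f)+\phi(g)$ plus terms of bidegree $(i,l)$ in $(f,g)$ with $i,l\ge1$ and $i+l\ge k$. Terms with $i=1$ or $l=1$ have mean zero.

**Lemma 6.** *If $m_2(\mu)=O(\varepsilon)$, then for $j\le d$,*
$$Q_j=\tfrac jd\bar Q+O(\varepsilon^2),\qquad \|S_3(\mu_j)\|\le2^{-1/2}\|S_3(\mu)\|+O(\varepsilon^2),$$
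$$m_4(\mu_j)\le\tfrac12m_4(\mu)+O(\varepsilon^2),\qquad m_6(\mu_j)\le\tfrac14m_6(\mu)+O(\varepsilon m_4(\mu)+\varepsilon^3).$$

*Proof.* Apply (2) with $f\sim\mu_j$ and $g\sim M\mu$. The surviving mixed terms and the remainder are $O(|f|^2|g|^2)$. For $k=6$ they are $O(|f|^4|g|^2+|f|^2|g|^4)$.

Since $f$ is bounded, each step increases $m_2$ by $O(\varepsilon/d)$, so $m_2(\mu_j)=O(\varepsilon)$. For $k\le4$, each step therefore has error $O(\varepsilon^2/d)$. Sum over the steps, using $d\cdot d^{-k/2}\le2^{1-k/2}$. The bound for $m_4$ then gives the bound for $m_6$ in the same way. ∎

Call $\mu$ *regular* at scale $\varepsilon\le1$ if
$$m_2=O(\varepsilon),\qquad m_4+\|S_3\|=O(\varepsilon^2).$$
Call it *very regular* if also $m_6=O(\varepsilon^3)$ and $\|\kappa\|=O(d\varepsilon^3)$.

A self-adjoint operator $G$ on $\mathcal H$ has a kernel $K_G\in\mathcal H\otimes\mathcal H$, with $(Gf)(i)=\sum_j\pi_jK_G(i,j)f(j)$. Define the symmetric trilinear forms
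$$\Lambda(G,G',G'')=\sum_{i,j}\pi_i\pi_j(K_GK_{G'}K_{G''})(i,j),$$
$$\Psi(G,G',G'')=\Lambda(G,G',G'')-2\operatorname{tr}(GG'G'').$$
For a law $\nu$ with covariance $Q$, put
$$\Theta_H(\nu,G)=-2\mathbb E_\nu\langle f\,(Hf)(Gf)\rangle+\operatorname{tr}(GQ)\operatorname{tr}(HQ)+2\operatorname{tr}(GQHQ).$$

**Lemma 7.** *Let $\mu$ be regular. Let $H$ be a self-adjoint operator and $\phi$ a symmetric trilinear form, both of bounded norm. With independent $f\sim\mu_j$ and $g\sim M\mu$,*
$$\operatorname{tr}HQ_j=\tfrac jd\operatorname{tr}H\bar Q+\tbinom j2d^{-2}\Psi(H,\bar Q,\bar Q)+O(\varepsilon^3), \tag{3}$$
$$\phi\big(S_3(\mu_{j+1})-S_3(\mu_j)-S_3(M\mu)\big)=6\,\mathbb E\phi(f,g,v)+O(\varepsilon^3/d), \tag{4}$$
$$\kappa(\mu_j)=j\,\kappa(M\mu)+O(\varepsilon^3). \tag{5}$$
*If $\mu$ is very regular, then*
$$\begin{aligned}\operatorname{tr}H(Q_{j+1}-Q_j-\bar Q/d)={}&\Psi(H,Q_j,\bar Q/d)+\Theta_H(\mu_j,\bar Q/d)\\&+\Theta_H(M\mu,Q_j)+O(\varepsilon^4/d).\end{aligned} \tag{6}$$

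*Proof.* By Lemma 6, the moment tensors of $f$ are $O(\varepsilon)$ in order two and $O(\varepsilon^2)$ in each higher order. Those of $g$ satisfy the same bounds divided by $d$. So a term of (2) with $i,l\ge2$ has mean $O(\varepsilon^3/d)$ unless $i=l=2$, and mean $O(\varepsilon^4/d)$ if $i,l\ge3$. The remainder has mean $O(\varepsilon^3/d)$. By Hölder's inequality, this improves to $O(\varepsilon^4/d)$ when $m_6(\mu)=O(\varepsilon^3)$.

For a cubic form, the $(2,2)$ term is $6\phi(f,g,v)$, which gives (4). For a quartic form it is the same as for the independent sum $f+g$, which gives (5).

For the quadratic form of $H$, the terms of bidegrees $(2,2)$, $(3,2)$ and $(4,2)$ are
$$\langle vHv\rangle-2u\langle fHg\rangle,\qquad -2u\langle vHf\rangle,\qquad u^2\langle fHf\rangle .$$
Their mirror images have bidegrees $(2,3)$ and $(2,4)$, and all other surviving terms have $i,l\ge3$. The first displayed term has mean $\Psi(H,Q_j,\bar Q/d)$, and summing gives (3).

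If $\mu$ is very regular, then $\kappa(M\mu)=O(\varepsilon^3/d)$ and $\kappa(\mu_j)=O(\varepsilon^3)$. We may therefore evaluate fourth moments by Wick's formula. This gives the two $\Theta$ terms in (6). ∎

**Lemma 8.** *Suppose $\mu=(1-\beta)T\mu+\beta\nu$, where $m_2(\mu)=\varepsilon$, $\beta\in[0,1]$ is $O(\varepsilon)$, $S_3(\nu)=0$, and $|f|=O(\sqrt\varepsilon)$ under $\nu$. Then $\mu$ is very regular.*

*Proof.* Lemma 6 gives $m_4(\mu)\le\frac12m_4(\mu)+O(\varepsilon^2)$, so $m_4=O(\varepsilon^2)$. The same absorption argument gives $\|S_3\|=O(\varepsilon^2)$ and $m_6=O(\varepsilon^3)$. Finally, (5) gives
$$\kappa(\mu)=\kappa(T\mu)+O(\varepsilon^3)=d\,\kappa(M\mu)+O(\varepsilon^3),$$
and $\|d\,\kappa(M\mu)\|\le\frac12\|\kappa(\mu)\|$. ∎

## 3. Proof of Theorem 4

Let $\Pi$ be the projection onto $V$. Write $Q^\circ=\Pi Q\Pi$ and $\Psi(U)=\Psi(U,U,U)$. By hypothesis, $\Psi(U_0)>0$ for some positive semidefinite $U_0$ on the unit sphere $\Sigma$ of self-adjoint operators on $V$. By Sard's theorem, choose a regular value $\psi\in(0,\Psi(U_0))$ of $\Psi|_\Sigma$.

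Let $\mathcal C$ be the class of laws with
$$\|Q^\circ\|=\varepsilon,\qquad \Psi(Q^\circ/\varepsilon)\ge\psi,\qquad \max(\|Q-Q^\circ\|,\|S_3\|,m_4)\le L\varepsilon^2 .$$
For large $L$ and small $\varepsilon$ this class is nonempty. Indeed, a sum of suitably scaled eigenvectors of $U_0$ with independent random signs has covariance $\varepsilon U_0$.

Let $\|M-M_0\|\le\varepsilon^2$ and $\mu\in\mathcal C$. The map $Q\mapsto dM_0QM_0$ fixes $Q^\circ$ and contracts $Q-Q^\circ$ by a fixed factor less than one. When $L\varepsilon\le1$, the constants in Lemma 6 do not depend on $L$. We can therefore fix $L$ so large that $T\mu$ satisfies the last condition defining $\mathcal C$.

Put $U=Q^\circ(\mu)/\varepsilon$. By (3),
$$Q^\circ(T\mu)/\varepsilon=U+\tfrac{c\varepsilon}6\nabla\Psi(U)+O(\varepsilon^2).$$
The norm of this operator is $1+\frac{c\varepsilon}2\Psi(U)+O(\varepsilon^2)$, which exceeds one for small $\varepsilon$. Its direction $U'\in\Sigma$ satisfies
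$$\Psi(U')=\Psi(U)+\tfrac{c\varepsilon}6\|\nabla_\Sigma\Psi(U)\|^2+O(\varepsilon^2).$$
The tangential gradient is bounded away from zero near the level set $\{\Psi=\psi\}$. Away from that set, $\Psi(U)-\psi$ is bounded away from zero. In both cases $\Psi(U')\ge\psi$ for small $\varepsilon$.

Hence a suitable mixture of $T\mu$ and $\delta_0$ lies in $\mathcal C$. Iterate and apply Lemma 5(b). The channels $(1-\eta)M_0+\eta\mathbf 1\pi^{\mathsf T}$, for small $\eta>0$, lie strictly below the KS bound. ∎

## 4. The two-category model at every degree

Let $\chi=\pm1$ indicate the category. Let $\Pi_2$ be the projection onto $\chi$, and let $\Pi_1=I-\Pi_2$, which has rank $r=2(q-1)$. Write $f_l=\Pi_lf$. On $\mathcal H$ we have $M=\lambda_1\Pi_1+\lambda_2\Pi_2$. The kernels of the projections are
$$K_2(i,j)=\chi(i)\chi(j),\qquad K_1(i,j)=2q\mathbf 1_{i=j}-1-K_2(i,j).$$
They satisfy the pointwise identities
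$$K_1^2=2(q-2)K_1+r(1+K_2),\qquad K_1K_2=K_1,\qquad K_2^2=1. \tag{7}$$

Call a law *symmetric* if it is invariant under all permutations preserving the partition into categories. Its covariance then has the form $x\Pi_1+z\Pi_2$, and $m_2=rx+z$. Put $s=ax$ and $t=bz$. For regular symmetric $\mu$, (3) and (7) give
$$\begin{aligned}x(T\mu)&=s+c\,[(q-3)s^2+st]+O(\varepsilon^3),\\ z(T\mu)&=t+c\,[(q-1)s^2-t^2]+O(\varepsilon^3).\end{aligned} \tag{8}$$
After rescaling, these are the quadratic recursions of [LJN]. For $q=3$ we need the next order. Define
$$A=\mathbb E\langle f_1^3\rangle/r,\qquad B=\mathbb E\langle f_1^2f_2\rangle/r,\qquad \bar A=a\lambda_1A,\qquad \bar B=a\lambda_2B .$$

**Lemma 9.** *If $q=3$ and $\mu$ is symmetric and very regular with $z=O(\varepsilon^2)$, then*
$$A(T\mu)=\bar A+6cs^2+O(\varepsilon^3),\qquad B(T\mu)=\bar B+cs^2+O(\varepsilon^3),$$
$$x(T\mu)=s+cs\Big(t-2\bar A-2\bar B-2\,\frac{d-5}{d}\,s^2\Big)+O(\varepsilon^4). \tag{9}$$

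*Proof.* Let $h=s/d$, and let a subscript $j$ refer to $\mu_j$. In (4) we use
$$\mathbb E\langle f_ig_lv_m\rangle=\Lambda(\Pi_iQ_j,\Pi_l\bar Q/d,\Pi_m).$$
By (7), $\Lambda(\Pi_1,\Pi_1,\Pi_1)=8$ and $\Lambda(\Pi_1,\Pi_1,\Pi_2)=4$, while the values with at least two copies of $\Pi_2$ vanish. Thus (3) and (4) give, up to $O(\varepsilon^3)$,
$$x_j=jh,\qquad z_j=\tfrac jdt+4\tbinom j2h^2,$$
$$A_j=\tfrac jd\bar A+12\tbinom j2h^2,\qquad B_j=\tfrac jd\bar B+2\tbinom j2h^2 .$$
Taking $j=d$ proves the first two claims. Next, (6) with $H=\Pi_1/4$ gives
$$\begin{aligned}x_{j+1}-x_j-h={}&x_jt/d+z_jh-2h(A_j+B_j)-2x_j(\bar A+\bar B)/d\\&+6x_jh(x_j+h)+O(\varepsilon^4/d).\end{aligned}$$
Summing over $0\le j<d$ yields
$$x_d-s=\tbinom d2\big[2ht/d-4h(\bar A+\bar B)/d+12h^3\big]+\tbinom d3(4-28+12)h^3+O(\varepsilon^4),$$
which is (9). ∎

For small $s,t\ge0$, let $\nu_{s,t}$ be the law of $\pm\sqrt s\,K_1(\sigma,\cdot)\pm\sqrt t\,\chi$, where $\sigma$ and the two signs are independent and uniform. It is symmetric, has covariance $s\Pi_1+t\Pi_2$, and has $S_3=0$. Write $\nu^*=\nu_{2\varepsilon/r,\,0}$, so that $m_2(\nu^*)=2\varepsilon$.

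**Lemma 10.** *Let $\mu=(1-\beta)T\mu+\beta\nu^*$ be symmetric, with $m_2(\mu)=\varepsilon>0$ sufficiently small and $0\le\beta=O(\varepsilon)$. Then*
$$\varepsilon=O(x),\qquad 1-a=O(\varepsilon),\qquad (1-b)z=O(\varepsilon^2).$$
*If also $q=3$ and $z=O(\varepsilon^2)$, then $b<1$ and*
$$x(T\mu)=ax+2c^2\Gamma x^3+O(\varepsilon^4). \tag{10}$$

*Proof.* By Lemma 8, $\mu$ is very regular. Since $z=(1-\beta)z(T\mu)$, (8) gives
$$\tfrac12z^2\le(1-b)z+\tfrac12b^2z^2\le(q-1)x^2+O(\varepsilon^3).$$
Together with $rx+z=\varepsilon$, this proves the first and third claims. The second follows from $x=x(T\mu)+O(\varepsilon^2)=ax+O(\varepsilon^2)$.

Now let $q=3$ and $z=O(\varepsilon^2)$. Each of $z,A,B$ differs from its value at $T\mu$ by $O(\varepsilon^3)$. So (8) and Lemma 9 give, up to $O(\varepsilon^3)$,
$$(1-b)z=2cx^2,\qquad(1-\lambda_1)A=6cx^2,\qquad(1-\lambda_2)B=cx^2 .$$
The first relation forces $1-b$ to be bounded away from zero. Also $|\lambda_i|\le2^{-1/2}$. Solving for $z,A,B$ and substituting in (9) gives (10). ∎

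**Proof of Theorem 1.** Let $\gamma>0$ be small, depending only on $q$, and set $\delta_q=\gamma^3$. Take $\varepsilon=\gamma$ if $q\ge4$, and $\varepsilon=\gamma\min(\Gamma,1)$ if $q=3$. Then $1-a\le\varepsilon^3$.

The symmetric laws with $m_2=\varepsilon$ form a nonempty compact convex set. Map it to itself as follows. Given $\mu$, mix $T\mu$ with $\delta_0$ if $m_2(T\mu)\ge\varepsilon$, and with $\nu^*$ otherwise, choosing the weight that restores $m_2=\varepsilon$. This map is continuous, so it has a fixed point $\mu$ by the Schauder–Tychonoff theorem. If $m_2(T\mu)\ge\varepsilon$, Lemma 5(b) gives reconstruction.

Otherwise $\mu=(1-\beta)T\mu+\beta\nu^*$ and $x(T\mu)<\varepsilon/r$. Hence
$$0\le\beta\varepsilon/r\le x-x(T\mu)=O(\varepsilon^2),$$
where the last bound is from Lemma 6. Thus $\beta=O(\varepsilon)$, and Lemmas 8 and 10 apply. From $x(T\mu)\le x$, (8) and $\varepsilon=O(x)$, we get
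$$(q-3)ax+bz=O(\varepsilon^2).$$
For $q\ge4$ this is impossible when $\gamma$ is small. For $q=3$ it gives $z=bz+(1-b)z=O(\varepsilon^2)$. Then (10) gives $\Gamma\le C\varepsilon=C\gamma\min(\Gamma,1)$, which is again impossible when $\gamma$ is small. ∎

## 5. Large degree

### The Gaussian limit

Let $\theta_\sigma=\mathbf 1_\sigma/\pi_\sigma-1$. For $G\succeq0$ on $\mathcal H$, consider the observation
$$y=G\theta_\sigma+G^{1/2}Z,$$
where $Z$ is a standard Gaussian vector in $\mathcal H$. Its message $f=\mathbb E[\theta_\sigma\mid y]$ satisfies $1+f(i)\propto\exp(y(i)-K_G(i,i)/2)$. Let $\mathcal F(G)$ be the covariance of $f$.

The map $\mathcal F$ is continuous, and $0\preceq\mathcal F\preceq I$. It is monotone in the positive semidefinite order, because the experiment $G+G'$ is equivalent to two conditionally independent experiments $G$ and $G'$.

**Lemma 11.** *As $d\to\infty$, $Q(T\mu)-\mathcal F(\bar Q)\to0$, uniformly in $\mu$ and in $M$ with $d\lambda^2\le1$.*

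*Proof.* By compactness it suffices to treat sequences with $\bar Q\to G$. Let $g_1,\dots,g_d\sim M\mu$ be independent and put $X=\prod_j(1+g_j)$. Then $T\mu$ is the law of $X/\langle X\rangle-1$ under the weight $\langle X\rangle$.

The $g_j$ are centred and uniformly $O(d^{-1/2})$, and their covariances sum to $\bar Q$. By the central limit theorem and the law of large numbers, $\log X$ converges in law to the vector with entries $(G^{1/2}Z)(i)-K_G(i,i)/2$. Also $\mathbb EX(i)^2\le\exp K_{\bar Q}(i,i)$, which gives uniform integrability. The limit of $X$ is the likelihood vector of the Gaussian experiment relative to pure noise, so the lemma follows. ∎

Let $C$ be the posterior covariance of $\theta_\sigma$, so that
$$\langle\phi\,C\psi\rangle=\langle(1+f)\phi\psi\rangle-\langle f\phi\rangle\langle f\psi\rangle .$$
For orthogonal projections $\Pi,\Pi'$ we have the standard identity
$$\frac{d}{du}\operatorname{tr}\Pi\mathcal F(G+u\Pi')=\mathbb E\|\Pi C\Pi'\|^2. \tag{11}$$
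To see this, reveal $\Pi'\theta_\sigma$ in Brownian noise for a time $u$. Itô's formula gives $df=C\Pi'\,dB_u$, where $B$ is the innovation Brownian motion, and (11) is Itô's isometry.

In the two-category model write
$$\mathcal F(s\Pi_1+t\Pi_2)=F_1(s,t)\Pi_1+F_2(s,t)\Pi_2 .$$
The following proposition is proved in Section 6. Part (a) is known from [MSS], and we include a short proof of it.

**Proposition 12.** *Let $s>0$.*

*(a) For four equiprobable states, $\mathcal F(sI)=g_4(s)I$ with $g_4(s)<s$.*

*(b) For $q=3$, $F_1(s,0)<s$.*

### Proof of Theorem 2

Suppose reconstruction holds with $d\lambda^2\le1$ along a sequence $d\to\infty$. Take nontrivial fixed points $\mu$ from Lemma 5. Along a subsequence, $Q(\mu)\to Q_*$ and $\bar Q\to G$.

Let $s$ be the largest eigenvalue of $Q_*$. Then $G\preceq sI$, so $Q_*=\mathcal F(G)\preceq\mathcal F(sI)$. Proposition 12(a) forces $s=0$. Thus $\varepsilon=m_2(\mu)\to0$, and $\mu$ is very regular by Lemma 8.

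Identify $S$ with $\{\pm1\}^2$ and use the three nontrivial characters as a basis of $\mathcal H$. Since $K_I(i,j)=4\cdot\mathbf 1_{i=j}-1$,
$$\Psi(I,Q,Q')=\operatorname{tr}Q\operatorname{tr}Q'+2\sum_{k\ne l}Q_{kl}Q'_{kl}-3\operatorname{tr}QQ' .$$
This form vanishes when $Q=I$, so it depends only on the traceless parts $Q^0$ and $Q'^0$. It follows that $\Psi(I,Q,Q)\le-\|Q^0\|^2$.

Since $\operatorname{tr}\bar Q\le\varepsilon$, (3) with $H=I$ and $j=d$ gives
$$\bar Q=xI+O(\varepsilon^{3/2}),\qquad x=\varepsilon/3 .$$
Now sum (6) with $H=I$ over $j<d$. There are three contributions.

- The $\Psi$ terms sum to $\frac c2\Psi(I,\bar Q,\bar Q)+O(\varepsilon^2\|\bar Q^0\|)\le o(\varepsilon^3)$.
- The terms $\Theta_I(M\mu,Q_j)$ sum to $O(\varepsilon^3d^{-1/2})$.
- Since $\Lambda(I,I,I)=6$, (4) gives $\mathbb E_{\mu_j}\langle f^3\rangle=18(j/d)^2x^2+o(\varepsilon^2)$. Hence $\Theta_I(\mu_j,\bar Q/d)=(-36+15)j^2x^3/d^3+o(\varepsilon^3/d)$, and these terms sum to $-7x^3+o(\varepsilon^3)$.

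Therefore $\varepsilon\le\varepsilon-7x^3+o(\varepsilon^3)$, a contradiction. ∎

### Proof of Theorem 3

Let $\mathcal R_q$ be the set of $(a,b)\in[0,1]^2$ for which
$$s\le aF_1(s,t),\qquad t\le bF_2(s,t) \tag{12}$$
has a nonnegative solution $(s,t)\ne(0,0)$. This set is upward closed. Define
$$a_q=\inf\{a:(a,1)\in\mathcal R_q\},\qquad b_q=\inf\{b:(1,b)\in\mathcal R_q\}.$$

Write $f_2=\zeta\chi$. Then $\Pi_1C\chi=(\chi-\zeta)f_1$ and $\langle\chi C\chi\rangle=1-\zeta^2$. So (11) shows that $\partial_tF_1>0$ and $\partial_sF_2>0$ when $s>0$. It also shows that $F_2(0,t)<t$ for $t>0$. In particular, every nonzero solution of (12) has $s>0$.

Apply (8) and (9) to $\nu_{s,t}$ with $\lambda_1=\lambda_2=d^{-1/2}$ and $\varepsilon=s+t$. This law is very regular once $d\ge1/\varepsilon$. Letting $d\to\infty$ gives
$$F_1=s+(q-3)s^2+st+O(\varepsilon^3),\qquad F_2=t+(q-1)s^2-t^2+O(\varepsilon^3), \tag{13}$$
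$$F_1=s+st-2s^3+O(s^4)\qquad\text{if }q=3\text{ and }t=O(s^2). \tag{14}$$

*The constants.* Taking $s=t$ small in (13) gives $a_q<1$. Since $F_1(0,t)=0$ and $\partial_sF_1$ is bounded, $a_q>0$. For $q\ge4$, taking $t=0$ and $s$ small gives $b_q=0$.

For $q=3$ and $b>1/2$, choose $\gamma$ with $2<\gamma<b(\gamma+2)$. Then $t=\gamma s^2$ solves (12) with $a=1$ for small $s$. Hence $b_3\le1/2$.

Suppose $b_3=0$, and take nonzero solutions with $a=1$ and $b\to0$. Then $t\to0$, and Proposition 12(b) forces $s\to0$. Now (13) gives $t=o(s^2)$, and (14) gives $F_1(s,t)<s$, a contradiction.

*Part (1).* Suppose there are counterexamples with $d\to\infty$, and take nontrivial symmetric fixed points. By Lemma 11, a subsequential limit of $(a,b,x,z)$ with $(x,z)\ne(0,0)$ would give a nonzero solution $(ax,bz)$ of (12). The definitions of $a_q$ and $b_q$ exclude this. Hence $\varepsilon=m_2\to0$.

Lemma 10, with $\beta=0$, gives $a\to1$. So eventually $b\le b_q-\eta$, which forces $q=3$ and $b\le\frac12-\eta$. Then $z=O(\varepsilon^2)$, and (10) gives
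$$0\le(1-a)x=2c^2\Gamma x^3+O(\varepsilon^4).$$
But $\Gamma=\frac{2b-1}{1-b}+o(1)$ is negative and bounded away from zero. This is a contradiction.

*Part (2).* Choose $b'<b_q+\eta$ with $(1,b')\in\mathcal R_q$, and a corresponding solution. Then $t<(b_q+\eta)F_2(s,t)$. Increasing $t$ slightly preserves this inequality and makes $s<F_1(s,t)$. Hence, for some $\delta>0$, both inequalities in (12) hold with a fixed positive margin whenever $a\ge1-\delta$ and $b\ge b_q+\eta$.

By monotonicity and Lemma 11, for large $d$ the map $T$ preserves the conditions $ax\ge s$ and $bz\ge t$. They hold for the perfect observation, which has $x=z=1$. Reconstruction follows. The other case is the same, starting from $(a',1)\in\mathcal R_q$ and increasing $s$. ∎

## 6. Proof of Proposition 12

### A differential inequality

Let $\Pi=I$ in case (a) and $\Pi=\Pi_1$ in case (b). Let $n$ be its rank, and take $G=s\Pi$. Since $K_\Pi(i,i)=n$, we have $1+f\propto e^y$. Put
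$$P=|\Pi f|^2,\qquad J=\langle f\log(1+f)\rangle=\langle fy\rangle .$$
Then $\mathbb EJ=\mathbb E\,y(\sigma)=ns$. By (11), the function $\Delta(s)=ns-\mathbb EP$ satisfies
$$\Delta'+4\Delta=\mathbb ER,\qquad R=n-\|\Pi C\Pi\|^2+4J-4P .$$
As $\Delta(0)=0$, it suffices to prove that $R>0$ almost surely when $s>0$. We use
$$\|\Pi C\Pi\|^2=\sum_{i,j}\pi_i\pi_jK_\Pi(i,j)^2(1+f(i))(1+f(j))-2\langle(1+f)(\Pi f)^2\rangle+P^2. \tag{15}$$

For a mean-zero function $\phi>-1$ on a finite probability space with average $[\,\cdot\,]$, set
$$\rho(\phi)=\big[\phi\big(\log(1+\phi)-\phi+\tfrac12\phi^2\big)\big]=\int_0^1t^2\Big[\frac{\phi^4}{1+t\phi}\Big]dt .$$
Since $[1+t\phi]=1$, the Cauchy–Schwarz inequality gives
$$\rho(\phi)\ge\tfrac13[\phi^2]^2. \tag{16}$$

**Proof of (a).** By symmetry, $\mathcal F(sI)$ is a multiple of $I$. Here $K_I^2=3+2K_I$, so (15) equals $3-2\langle f^3\rangle+P^2$. Therefore $R=4\rho(f)-P^2\ge P^2/3>0$ almost surely. ∎

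### An inequality on three points

Let $\phi>-1$ have mean zero on three equiprobable points. Put
$$p=[\phi^2],\quad k=[\phi^3],\quad e=\prod_i(1+\phi_i)^{1/3},\quad g=4\rho(\phi)-p^2,\quad h=2k-p^2 .$$

**Lemma 13.** *(i) For $0\le\zeta\le1$,*
$$U_-:=g-\zeta(2-\zeta)h+2\zeta^2(1+\zeta)p\ge0 .$$
*(ii) For $0<\zeta\le(1-e)/(1+e)$,*
$$U_+:=g+\zeta(2+\zeta)h-2\zeta^2(1-\zeta)(1-p)-\frac{8\zeta^2}{1+\zeta}>0 .$$

*Proof.* We may assume $\phi\ne0$. Write $\phi_i=2\alpha\cos(\vartheta+2\pi i/3)$. Then $p=2\alpha^2$ and $|k|\le2\alpha^3$, where $0<\alpha<1$. The identity $\phi^3=\frac32p\phi+k$ gives $[\phi^4]=\frac32p^2$ and $[\phi^5]=\frac52pk$.

(i) Cauchy–Schwarz with the weight $t^2\phi^4$ gives $\rho\,(\frac12p^2+\frac58pk)\ge\frac14p^4$. Together with (16), this shows
$$g\ge mp^2,\qquad m=\max\Big(\frac13,\frac{4-5\alpha}{4+5\alpha}\Big).$$
Since $h\le4\alpha^3(1-\alpha)$,
$$U_-\ge4\alpha^2\big(m\alpha^2-2\alpha(1-\alpha)\zeta+(1+\alpha-\alpha^2)\zeta^2\big).$$
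It suffices to check that $m(1+\alpha-\alpha^2)\ge(1-\alpha)^2$. For $\alpha\ge1/2$ this follows from $m\ge1/3$. For $\alpha\le1/2$ it follows from
$$(4-5\alpha)(1+\alpha-\alpha^2)-(4+5\alpha)(1-\alpha)^2=2\alpha-3\alpha^2\ge0 .$$

(ii) *Step 1: reduction to the largest $\zeta$.* We have $g\ge0$ and $h\le1-(1-p)^2$. Hence
$$\partial_\zeta(U_+/\zeta)\le1-(1-p)^2-2(1-2\zeta)(1-p)-2\le(1-2\zeta)^2-1\le0 .$$
So we may take $\zeta=w/(2-w)$, where $w=1-e\in(0,1)$. Put
$$\tau=2p/w,\qquad L=16\rho/w^2,\qquad D=6-6w+2w^2 .$$
Then $\delta:=1-e^3=\frac32p-k=Dw/2$. Substitution gives
$$U_+/\zeta^2=(1-w/2)^2L-N(\tau),$$
$$N(\tau)=\tau^2-\Big(2-\frac w2\Big)(3\tau-2D)+8-4w+\frac{4(1-w)}{2-w}\Big(1-\frac{\tau w}2\Big).$$
All decimals below are exact.

*Step 2: a lower bound for $L$.* Let $\delta(t)=1-\prod_i(1+t\phi_i)=\frac32pt^2-kt^3$. Differentiating $[\log(1+t\phi)]$ shows that $[\phi^2/(1+t\phi)]=(p-kt)/(1-\delta(t))$. It follows that
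$$\rho=\int_0^1(p-kt)\Big(\delta(t)+\frac{\delta(t)^2}{1-\delta(t)}\Big)dt .$$
Integrate the first term exactly, and use $p-kt\ge\delta'(t)/3$ in the second. After substituting $k=\frac32p-\delta$, this gives
$$4\rho\ge\tfrac1{20}(p+\delta)^2+\tfrac1{12}\delta^2-\tfrac43\delta-4\log(1-w).$$
Equivalently,
$$L\ge\frac{(\tau+D)^2}{20}+\frac{D^2}{12}+24+16\sum_{j\ge4}\frac{w^{j-2}}j .$$
Using $(\tau+D)^2\ge16(\tau+D)-64$, we obtain
$$L\ge L_0(\tau):=0.8\tau+28.6-10.8w+10.6w^2+1.2w^3+3w^4+2.2w^5 .$$

*Step 3: the range of $\tau$.* We claim that
$$2-w\le\tau\le5.4-w .$$
Fix $e$. The positive triples with sum $3$ and product $e^3$ form a compact set. By Lagrange multipliers, the extremes of $p$ on this set occur when two coordinates are equal.

So it suffices to take $1+\phi=3(\xi^3,1,1)/(\xi^3+2)$ with $\xi>0$, $\xi\ne1$. Then $e=3\xi/(\xi^3+2)$ and $p=2(\xi^3-1)^2/(\xi^3+2)^2$, which gives
$$\tau-e=\frac{4\xi^4+8\xi^3+9\xi^2+2\xi+4}{\xi^4+2\xi^3+2\xi+4}.$$
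This is clearly at least $1$. It is at most $22/5$ exactly when
$$(2\xi^4+68)+(4\xi^3+34\xi)\ge45\xi^2 .$$
Each bracket is at least $2\sqrt{136}\,\xi^2>23\xi^2$, which proves the claim.

*Step 4: the endpoints.* The function $E(\tau)=(1-w/2)^2L_0(\tau)-N(\tau)$ is concave in $\tau$. It remains to show that it is positive at both ends of the range.

At $\tau=2-w$ we have $L_0\ge30.2-11.6w+10.6w^2\ge27$, and the last term of $N$ is at most $2(1-w)$. Hence $N\le26-31w+13.5w^2-2w^3$, and
$$E\ge1+4w-6.75w^2+2w^3 .$$
This cubic is concave on $[0,1]$ and positive at $0$ and $1$.

At $\tau=5.4-w$, the last term of $N$ equals $2-6.4w+3.2w^2+1.2w^3/(2-w)$. Hence $N\le30.76-37.1w+16.7w^2-0.8w^3$, and
$$\begin{aligned}E&\ge2.16-7.42w+13.73w^2-11.5w^3+4.45w^4-0.5w^5-1.45w^6+0.55w^7\\&=(1-w)\big(2.16-5.26w+8.47w^2-3.03w^3+1.42w^4+0.92w^5-0.53w^6\big)+0.02w^7 .\end{aligned}$$
On $[0,1]$ the bracket is at least $2.16-5.26w+5.44w^2$, which has negative discriminant. So $E>0$. ∎

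### Proof of Proposition 12(b)

On the two categories write $1+f=W_\pm(1+\phi_\pm)$, where $W_\pm=1\pm\zeta$ and $[\phi_\pm]=0$. Almost surely $\zeta\ne0$, and by symmetry we may assume $\zeta>0$.

Since $y$ lies in the range of $\Pi_1$, it sums to zero on each category. So the two geometric means of $1+f$ agree: $W_+e_+=W_-e_-$. As $e_-\le1$, this gives
$$\zeta\le\frac{1-e_+}{1+e_+}. \tag{17}$$

Let $\operatorname{av}$ denote the average over the two signs. We have
$$P=\operatorname{av}W^2p,\qquad J=\operatorname{av}W\big(p-\tfrac12k+\rho\big).$$
By (7) and (15),
$$\|\Pi_1C\Pi_1\|^2=4+2P+4\zeta^2-2\operatorname{av}W^3(p+k)+P^2 .$$
Therefore
$$R=\operatorname{av}W\big(4\rho+2(W^2-1)k\big)-\zeta(1-\zeta^2)(p_+-p_-)-4\zeta^2-P^2 .$$
Put $X=W_+p_+-W_-p_-$. The variance formula with weights $W_\pm/2$, together with $(X-2\zeta)^2\ge0$, gives
$$-P^2=-\operatorname{av}W^3p^2+\tfrac14(1-\zeta^2)X^2\ge-\operatorname{av}W^3p^2+(1-\zeta^2)(\zeta X-\zeta^2).$$
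Substituting,
$$\begin{aligned}2R&\ge\sum_\pm W_\pm\big(g_\pm+(W_\pm^2-1)h_\pm\big)+2\zeta^2(1-\zeta^2)(p_++p_--1)-8\zeta^2\\&=W_+U_+(\phi_+)+W_-U_-(\phi_-).\end{aligned}$$
This is positive by (17) and Lemma 13. ∎
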